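\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\B}[1]{\dot{\mathbb{B}}^{#1}_{2,1}}
\newcommand{\ddq}{\dot\Delta_q}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}

\title[Partially dissipative systems: a short proof]{Partially dissipative hyperbolic systems with critical regularity: a short proof of global existence}
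\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crin-Barat and Danchin proved that partially dissipative symmetric hyperbolic systems in $\R^d$, $d\geq2$, satisfying the Shizuta-Kawashima condition have global solutions for all small data in $\B{d/2-1}\cap\B{d/2+1}$. We give a short proof of their theorem, including all its estimates and the Lyapunov functional.

The main observation is that the localized energy inequality already contains the $L^1$-in-time bound on the dissipated component that the nonlinear terms require. No damped mode is therefore needed to close the estimates. The energy is corrected by a single explicit term, a time average along the undamped flow, and the same computation serves for all frequencies.
\end{abstract}

\maketitle

\section*{Introduction}

This note deals with the Cauchy problem in $\R^d$, $d\geq2$, for the system
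\begin{equation}\label{eq:Z}
A^0(Z)\pa_tZ+\sum_{j=1}^dA^j(Z)\pa_jZ+LZ=r(Z).
\end{equation}
The unknown $Z=(Z_1,Z_2)\in\R^{n_1}\times\R^{n_2}$ is the deviation from a constant equilibrium. The matrices $A^0,\dots,A^d$ are symmetric, the constant matrix $L$ damps $Z_2$ only, and $r$ vanishes to second order at $0$. The standard example is the isentropic Euler system with friction.

Smooth data generate local solutions \cite{Kato,Majda}. Whether small solutions are global depends on the ability of the first order terms to pass the damping on to $Z_1$. Kawashima \cite{Kawa} and Shizuta and Kawashima \cite{SK} isolated an algebraic condition, called (SK), under which this happens. They exploited it by adding to the energy a lower order corrector, the compensating function. Global existence in Sobolev spaces for balance laws with a dissipative entropy was obtained by Hanouzet and Natalini \cite{HN} and by Yong \cite{Yong}, and the large time behavior was described in \cite{BHN}. Beauchard and Zuazua \cite{BZ} identified (SK) with the Kalman rank condition and deduced an explicit corrector, made of $n_1+n_2-1$ terms with a hierarchy of small coefficients. Xu and Kawashima \cite{XK} reached the critical nonhomogeneous space $\mathbb{B}^{d/2+1}_{2,1}$.

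After treating the one-dimensional case in \cite{CBD1}, Crin-Barat and Danchin \cite[Theorem 2.1]{CBD2} proved global existence for small data in $\B{d/2-1}\cap\B{d/2+1}$, with $L^1$-in-time bounds on the solution. They use the corrector of \cite{BZ}, with different functionals in low and high frequencies. The resulting estimate does not close, because of the products of $Z$ with $Z_2$. They therefore introduce a \emph{damped mode} $W$, estimate it at two levels of regularity and add these two norms to their functional. Danchin's notes \cite{D22} present the method in the simpler case where $A^0$ is the identity and the source is linear, again with the Beauchard-Zuazua corrector and a damped mode. The later extensions to the $L^p$ framework \cite{CBD3,SXZ} and to time-dependent damping \cite{CBSZ} also rely on a damped mode or on a related change of unknown.

\medbreak
Our purpose is to prove the theorem of Crin-Barat and Danchin with fewer ingredients.
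\begin{itemize}
\item \emph{The estimates close without the damped mode.} We keep the direct dissipation of $Z_2$ in the localized energy inequality when taking its square root. Young's inequality then yields $Z_2\in L^1(\R_+;\B{d/2})$, and this suffices for all the nonlinear terms. The bound on $W$ is recovered at the end from Duhamel's formula.
\item \emph{The corrector is a single term.} Its main property follows from one integration by parts, with no hierarchy of parameters.
\item \emph{Low and high frequencies are treated together.} There is one localized equation, one functional and one inequality.
\end{itemize}
The construction of the solution is also lighter, since it needs neither a local theory nor a stability estimate in critical spaces. We take for granted only the classical local existence theorem in $H^m$ and the textbook product, composition and commutator estimates.

Several ideas are borrowed. Correcting the energy is due to \cite{Kawa,SK}, and doing so on each dyadic block to obtain $L^1$-in-time bounds goes back to Danchin \cite{D00}. Reading (SK) as an observability property comes from \cite{BZ}, and deducing decay from the observability of the undamped flow is Haraux's principle \cite{Haraux}. The weighted time average in our corrector is a device used in control theory to make Lyapunov functions strict, see \cite{MM}. The functional setting and the damped mode are those of \cite{CBD2}. What we believe to be new is the way the estimates are closed, and the short proof that results from combining it with this corrector.

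\medbreak
Section \ref{s:hyp} lists the assumptions, constructs the corrector and explains the main observation. The theorem is stated in Section \ref{s:main} and proved in Section \ref{s:proof}. The classical results that we use are recalled in the Appendix.

\section{Hypotheses and method}\label{s:hyp}

\subsection{Structure of the system}

Let $n=n_1+n_2$ and let $\cO$ be an open neighborhood of $0$ in $\R^n$. The indices $1$ and $2$ always refer to the splitting $\R^n=\R^{n_1}\times\R^{n_2}$. We set $A(\xi)\triangleq\sum_{j=1}^d\xi_jA^j(0)$ and assume the following.
\begin{itemize}
\item[(H1)] $A^0,\dots,A^d$ are smooth on $\cO$, with values in the real symmetric matrices. The matrix $A^0={\rm diag}(A^0_{1,1},A^0_{2,2})$ is block diagonal and positive definite.
\item[(H2)] $L={\rm diag}(0,\LL)$, and there is $\kappa>0$ such that $\LL\eta\cdot\eta\geq\kappa|\eta|^2$ for all $\eta\in\R^{n_2}$.
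\item[(H3)] $r$ is smooth on $\cO$, $Dr(0)=0$, and $r(Z_1,0)=0$ for small $Z_1$.
\item[(SK)] If $\xi\in\R^d\setminus\{0\}$, $\nu\in\R$ and $\phi\in\R^n$ satisfy $A(\xi)\phi=\nu A^0(0)\phi$ and $\phi_2=0$, then $\phi=0$.
\end{itemize}
The systems of \cite[Section 1]{CBD2} satisfy these assumptions once they are multiplied by their symmetrizer and centered at the equilibrium. Only (H2) is phrased differently there: $L$ maps $\R^n$ into $\{0\}\times\R^{n_2}$, is invertible on that subspace, and satisfies $L\eta\cdot\eta\geq c|L\eta|^2$. Taking $\eta_2=0$ gives the block form of $L$, and (H2) follows.

As in \cite{CBD2}, the damped mode is
\begin{equation}\label{def:W}
W\triangleq-\LL^{-1}A^0_{2,2}(Z)\,\pa_tZ_2.
\end{equation}

The matrix $S\triangleq A^0(0)^{-1/2}$ is symmetric and block diagonal. Writing $Z=SZ'$ and multiplying \eqref{eq:Z} by $S$ preserves the four assumptions, and changes $W$ into $S_{2,2}^{-1}W$. Hence we may and do assume that
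$$A^0(0)={\rm Id}.$$

\subsection{The corrector}

We denote by $(\cdot\,|\,\cdot)$ and $\|\cdot\|$ the scalar product and norm of $L^2(\R^d;\R^n)$, and by $P$ the projection $(u_1,u_2)\mapsto(0,u_2)$. Let $\cA\triangleq\sum_{j=1}^dA^j(0)\pa_j$ and $U(s)\triangleq e^{s\cA}$. The operator $U(s)$ is the Fourier multiplier $e^{isA(\xi)}$. It is an isometry of $L^2$ with adjoint $U(-s)$. For $\lambda>0$, set
\begin{equation}\label{def:K}
K_\lambda\triangleq\int_0^1(1-s)\,U(-s/\lambda)\,P\,U(s/\lambda)\,ds.
\end{equation}
This operator is self-adjoint and $0\leq K_\lambda\leq1/2$. The next lemma says that it is a compensating function. It is the only place where (SK) is used.

\begin{Lem}\label{l:K}
There exists $\gamma\in(0,1]$ such that, for all $\lambda>0$ and all $u\in L^2$ with Fourier transform supported in $\{3\lambda/4\leq|\xi|\leq8\lambda/3\}$,
$$2(K_\lambda u\,|\,\cA u)\geq\lambda\bigl(\gamma\|u\|^2-\|u_2\|^2\bigr).$$
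\end{Lem}

\begin{proof}
Let $\psi(s)\triangleq\|PU(s/\lambda)u\|^2$. Since $\lambda\psi'(s)=2\bigl(PU(s/\lambda)u\,|\,U(s/\lambda)\cA u\bigr)$, we have
$$2(K_\lambda u\,|\,\cA u)=\lambda\int_0^1(1-s)\psi'(s)\,ds=\lambda\biggl(\int_0^1\psi(s)\,ds-\|u_2\|^2\biggr).$$
By Plancherel's theorem, it remains to find $\gamma>0$ such that
$$\int_0^1|Pe^{isA(\xi)}z|^2\,ds\geq\gamma|z|^2\quad\hbox{for all }z\in\C^n\hbox{ and }3/4\leq|\xi|\leq8/3.$$
By compactness, it is enough to check that the integral vanishes only if $z=0$. Write $z=\sum_kz^k$ with $A(\xi)z^k=\nu_kz^k$ and distinct real numbers $\nu_k$. If the integral vanishes, then $\sum_ke^{is\nu_k}Pz^k=0$ on $[0,1]$, so that $Pz^k=0$ for every $k$. Condition (SK), applied to the real and imaginary parts of $z^k$, gives $z^k=0$.
\end{proof}

\subsection{Keeping the direct dissipation}

Let us describe the idea on a solution $u$ of $\pa_tu+\cA u+Lu=0$ with frequencies of size $\lambda$. Adding to the energy a small multiple of $(\lambda+\lambda^{-1})^{-1}(K_\lambda u|u)$ produces a quantity $e\simeq\|u\|$ such that
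$$\frac d{dt}e^2+c\bigl(\|u_2\|^2+\mu^2\|u\|^2\bigr)\leq0\with\mu\triangleq\frac\lambda{\sqrt{1+\lambda^2}}\cdotp$$
To get an $L^1$-in-time bound, one usually discards $\|u_2\|^2$ and divides by $e$. We use instead the elementary inequality
\begin{equation}\label{eq:young}
\|u_2\|^2+\mu^2\|u\|^2\geq\tfrac12\bigl(\mu\|u_2\|+\mu^2\|u\|\bigr)\|u\|.
\end{equation}
After division by $e$, it gives the time integrability of $\mu\|u_2\|$ along with that of $\mu^2\|u\|$. In low frequencies, $u_2$ is thus integrable in time with one derivative less than $u$, which is exactly what the nonlinear terms need.

\section{Main result}\label{s:main}

We use the homogeneous Littlewood-Paley decomposition of \cite[Chapter 2]{BCD}. Thus $\dot S_q=\chi(2^{-q}D)$ for a smooth radial cut-off $\chi$ with values in $[0,1]$, and $\ddq=\dot S_{q+1}-\dot S_q$ localizes to $\{3\cdot2^q/4\leq|\xi|\leq8\cdot2^q/3\}$. The space $\B s$ consists of the tempered distributions $z$ such that $\|\dot S_qz\|_{L^\infty}\to0$ as $q\to-\infty$ and
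$$\|z\|_s\triangleq\sum_{q\in\Z}2^{qs}\|\ddq z\|<\infty.$$
We work in $X\triangleq\B{\frac d2-1}\cap\B{\frac d2+1}$, with the norm
$$\|z\|_X\triangleq\|z\|_{\frac d2-1}+\|z\|_{\frac d2+1}=\sum_{q\in\Z}w_q\|\ddq z\|,\qquad w_q\triangleq2^{q(\frac d2-1)}(1+2^{2q}).$$
The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:interp}
\|z\|_{\frac d2}^2\leq\|z\|_{\frac d2-1}\|z\|_{\frac d2+1}\leq\|z\|_X^2.
\end{equation}
In particular, $X$ embeds in the space of $\cC^1$ functions that tend to $0$ at infinity together with their gradient. Solutions of \eqref{eq:Z} are always understood to take their values in $\cO$.

\begin{Thm}[Crin-Barat and Danchin]\label{t:main}
Let $d\geq2$, and assume {\rm(H1)--(H3)} and {\rm(SK)}. There exist positive constants $\alpha$, $c$ and $C$, depending only on $d$ and on the coefficients of \eqref{eq:Z}, with the following property. For every $Z_0\in X$ such that $\|Z_0\|_X\leq\alpha$, System \eqref{eq:Z} has a unique solution $Z\in\cC_b(\R_+;X)$ with $Z(0)=Z_0$, and
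\begin{multline}\label{eq:main}
\|Z\|_{L^\infty(\R_+;X)}+\|Z\|_{L^1(\R_+;\B{\frac d2+1})}+\|Z_2\|_{L^1(\R_+;\B{\frac d2})}\\
+\|Z_2\|_{L^2(\R_+;\B{\frac d2-1})}+\|W\|_{L^1(\R_+;\B{\frac d2-1})}\leq C\|Z_0\|_X.
\end{multline}
In addition, there is a functional $\cL$, defined on a ball of $X$ that contains all these solutions, such that $C^{-1}\|z\|_X\leq\cL(z)\leq C\|z\|_X$ and
\begin{equation}\label{eq:lyap}
\cL(Z(t))+c\int_{t_0}^t\bigl(\|Z\|_{\frac d2+1}+\|Z_2\|_{\frac d2}\bigr)\,d\tau\leq\cL(Z(t_0))\quad\hbox{for all }0\leq t_0\leq t.
\end{equation}
\end{Thm}

\begin{Rmk}
This contains the whole of \cite[Theorem 2.1]{CBD2}. The hybrid norm used there is
$$\sum_{q\leq0}2^{q(\frac d2-1)}\|\ddq z\|+\sum_{q>0}2^{q(\frac d2+1)}\|\ddq z\|,$$
which lies between $\frac12\|z\|_X$ and $\|z\|_X$. Each of the six terms estimated there is bounded by a term of \eqref{eq:main}, and the space in which uniqueness is stated there is contained in $\cC_b(\R_+;X)$. The other results of \cite{CBD2}, on decay rates and on systems with additional structure, are not considered here.
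\end{Rmk}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Set $a^j\triangleq(A^0)^{-1}A^j$ and $g(Z)\triangleq LZ-A^0(Z)^{-1}(LZ-r(Z))$. Then \eqref{eq:Z} takes the two equivalent forms
\begin{align}
&\pa_tZ+\sum_{j=1}^da^j(Z)\pa_jZ+LZ=g(Z),\label{eq:Za}\\
&\pa_tZ+\cA Z+LZ=F\with F\triangleq g(Z)-\sum_{j=1}^d\bigl(a^j(Z)-a^j(0)\bigr)\pa_jZ.\label{eq:ZF}
\end{align}
By (H2) and (H3), we have $Dg(0)=0$ and $g(Z_1,0)=0$ for small $Z_1$. Hence, near the origin, $g(Z)=\beta(Z)Z_2$, where $\beta(Z)\triangleq\int_0^1D_{Z_2}g(Z_1,\tau Z_2)\,d\tau$ is smooth and $\beta(0)=0$.

\subsection{A priori estimates}\label{ss:apriori}

In this subsection, $Z$ is a Lipschitz function on $[0,T]\times\R^d$ that satisfies \eqref{eq:Z} almost everywhere, with $Z(t)\in X$ and
\begin{equation}\label{eq:small}
\|Z(t)\|_X\leq\delta\quad\hbox{for all }t\in[0,T].
\end{equation}
The number $\delta\in(0,1]$ will be decreased finitely many times. Like all the constants below, it depends only on $d$ and on the coefficients. We first take it so small that $\|z\|_X\leq\delta$ forces $z$ to take its values in a fixed closed ball of $\cO$, on which $g(z)=\beta(z)z_2$ and $1/2\leq A^0\leq2$. The quantity to be integrated in time is
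$$\cD\triangleq\|Z\|_{\frac d2+1}+\|Z_2\|_{\frac d2}.$$
Note that $\cD\leq2\delta$.

Applying $\ddq$ to \eqref{eq:Za}, we see that $u\triangleq\ddq Z$ satisfies
\begin{equation}\label{eq:u}
\pa_tu+\sum_{j=1}^da^j(Z)\pa_ju+Lu=f_q\with f_q\triangleq\ddq g(Z)+\sum_{j=1}^d[a^j(Z),\ddq]\pa_jZ.
\end{equation}

\subsubsection{The nonlinear terms}

\begin{Lem}\label{l:NL}
For almost every $t\in[0,T]$,
\begin{gather}
\|F\|_{\frac d2-1}+\|\pa_tZ\|_{\frac d2}+\|(\pa_tZ,\nabla Z)\|_{L^\infty}\lesssim\cD,\label{eq:NL1}\\
\sum_{q\in\Z}w_q\|f_q\|\lesssim\delta\,\cD.\label{eq:NL2}
\end{gather}
\end{Lem}

\begin{proof}
Both $g(Z)$ and $F$ are sums of terms $\phi(Z)h$, where $\phi(0)=0$ and $h$ is a component of $Z_2$ or of $\nabla Z$. As $\|h\|_{\frac d2}\lesssim\cD$, Inequality \eqref{eq:quad} of the Appendix gives
$$\|g(Z)\|_s+\|F\|_s\lesssim\|Z\|_s\,\cD\leq\delta\,\cD\quad\hbox{for }s=\tfrac d2-1\hbox{ and }s=\tfrac d2\cdotp$$
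Together with \eqref{eq:ZF} and the embedding $\B{\frac d2}\hookrightarrow L^\infty$, this proves \eqref{eq:NL1}.

Since $Dg(0)=0$, Inequality \eqref{eq:quad} also gives
$$\|g(Z)\|_{\frac d2+1}\lesssim\|Dg(Z)\nabla Z\|_{\frac d2}\lesssim\|Z\|_{\frac d2}\|\nabla Z\|_{\frac d2}\lesssim\delta\,\cD,$$
so that $\|g(Z)\|_X\lesssim\delta\,\cD$. Finally, $\|\nabla(a^j(Z))\|_{\frac d2}\lesssim\cD$ by \eqref{eq:mult}. The commutator estimate \eqref{eq:com} for $a^j(Z)-a^j(0)$, with $s=\frac d2\pm1$, yields
$$\sum_{q\in\Z}w_q\bigl\|[a^j(Z),\ddq]\pa_jZ\bigr\|\lesssim\cD\,\|Z\|_X\leq\delta\,\cD,$$
and \eqref{eq:NL2} follows.
\end{proof}

By \eqref{eq:NL1}, $Z$ is Lipschitz in time with values in $\B{\frac d2}$. Each $\ddq Z$ is thus Lipschitz in time with values in every Sobolev space, which justifies the computations that follow.

\subsubsection{The localized inequality}

Let $C_1\triangleq1+|L|^2/\gamma$, where $|L|$ is the operator norm of $L$, and let $\e\triangleq\kappa/(2C_1)$. Since $\kappa\leq|L|$ and $\gamma\leq1$, we have $\e\leq1$. For $\|z\|_X\leq\delta$ and $q\in\Z$, define $e_q(z)\geq0$ by
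\begin{equation}\label{def:e}
e_q(z)^2\triangleq\bigl(A^0(z)\ddq z\,|\,\ddq z\bigr)+\frac\e{2^q+2^{-q}}\bigl(K_{2^q}\ddq z\,|\,\ddq z\bigr).
\end{equation}
From $1/2\leq A^0\leq2$ and $0\leq K_{2^q}\leq1/2$, we get
\begin{equation}\label{eq:equiv}
\tfrac12\|\ddq z\|\leq e_q(z)\leq2\|\ddq z\|.
\end{equation}
We also set
$$\mu_q\triangleq\frac{2^q}{\sqrt{1+2^{2q}}},\qquad D_q\triangleq\mu_q\|\ddq Z_2\|+\mu_q^2\|\ddq Z\|,\qquad\rho_q\triangleq\|f_q\|+\cD\,\|\ddq Z\|.$$

\begin{Lem}\label{l:block}
For all $q\in\Z$ and $0\leq t_0\leq t\leq T$,
\begin{equation}\label{eq:block}
e_q(Z(t))+c\int_{t_0}^tD_q\,d\tau\leq e_q(Z(t_0))+C\int_{t_0}^t\rho_q\,d\tau.
\end{equation}
\end{Lem}

\begin{proof}
Write $\lambda=2^q$, $u=\ddq Z$ and $e=e_q(Z)$. We take the scalar product of \eqref{eq:u} with $2A^0(Z)u$. As the matrices $A^0a^j=A^j$ are symmetric, an integration by parts gives
\begin{multline*}
\frac d{dt}(A^0(Z)u|u)+2(A^0(Z)Lu|u)\\
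=\Bigl(\Bigl(\pa_t(A^0(Z))+\sum_{j=1}^d\pa_j(A^j(Z))\Bigr)u\,\Big|\,u\Bigr)+2(A^0(Z)f_q|u).
\end{multline*}
By (H1) and (H2), $A^0(Z)Lu\cdot u=A^0_{2,2}(Z)\LL u_2\cdot u_2\geq(\kappa-C\delta)|u_2|^2$. For small $\delta$, we thus obtain from \eqref{eq:NL1} that
\begin{equation}\label{eq:energy}
\frac d{dt}(A^0(Z)u|u)+\kappa\|u_2\|^2\leq C\rho_q\|u\|.
\end{equation}

Next, \eqref{eq:u} also reads $\pa_tu=-\cA u+R$ with $R\triangleq f_q-Lu-\sum_j(a^j(Z)-a^j(0))\pa_ju$. Bernstein's inequality gives
$$\|R\|\leq\|f_q\|+|L|\,\|u_2\|+C\delta\lambda\|u\|.$$
By Lemma \ref{l:K} and the bound $0\leq K_\lambda\leq1/2$,
$$\frac d{dt}(K_\lambda u|u)=2(K_\lambda u\,|\,{-\cA u}+R)\leq\lambda\|u_2\|^2-\gamma\lambda\|u\|^2+\|R\|\,\|u\|.$$
We take $\delta$ so small that $C\delta\leq\gamma/4$, and use $|L|\,\|u_2\|\,\|u\|\leq\frac{\gamma\lambda}4\|u\|^2+\frac{|L|^2}{\gamma\lambda}\|u_2\|^2$. This leads to
\begin{equation}\label{eq:corr}
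\frac d{dt}(K_\lambda u|u)+\frac{\gamma\lambda}2\|u\|^2\leq C_1(\lambda+\lambda^{-1})\|u_2\|^2+\rho_q\|u\|.
\end{equation}

Multiply \eqref{eq:corr} by $\e/(\lambda+\lambda^{-1})$ and add it to \eqref{eq:energy}. Since $\e C_1=\kappa/2$ and $\lambda/(\lambda+\lambda^{-1})=\mu_q^2$, we find
$$\frac d{dt}e^2+\frac\kappa2\|u_2\|^2+\frac{\e\gamma}2\mu_q^2\|u\|^2\leq C\rho_q\|u\|.$$
Now \eqref{eq:young} and \eqref{eq:equiv} imply
$$\frac12\frac d{dt}e^2+cD_q\,e\leq C\rho_q\,e.$$
To conclude, divide by $\sqrt{e^2+\eta}$, integrate over $[t_0,t]$ and let $\eta\downarrow0$, noting that $D_q=0$ wherever $e=0$.
\end{proof}

\subsubsection{The Lyapunov functional}

For $\|z\|_X\leq\delta$, we set
$$\cL(z)\triangleq\sum_{q\in\Z}w_q\,e_q(z).$$
By \eqref{eq:equiv}, we have $\frac12\|z\|_X\leq\cL(z)\leq2\|z\|_X$.

\begin{Prop}\label{p:lyap}
If $\delta$ is small enough, then $Z\in\cC([0,T];X)$ and \eqref{eq:lyap} holds for $0\leq t_0\leq t\leq T$. In particular,
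\begin{equation}\label{eq:apriori}
\sup_{t\in[0,T]}\|Z(t)\|_X\leq4\|Z(0)\|_X\andf\int_0^T\cD\,d\tau\lesssim\|Z(0)\|_X.
\end{equation}
\end{Prop}

\begin{proof}
The weights satisfy $w_q\mu_q^2=2^{q(\frac d2+1)}$ and $w_q\mu_q\geq2^{q\frac d2}$. Using also \eqref{eq:NL2} and \eqref{eq:small}, we get
$$\sum_{q\in\Z}w_qD_q\geq\cD\andf\sum_{q\in\Z}w_q\rho_q\lesssim\delta\,\cD.$$
Multiplying \eqref{eq:block} by $w_q$ and summing over $q$ thus gives
$$\cL(Z(t))+c\int_{t_0}^t\cD\,d\tau\leq\cL(Z(t_0))+C\delta\int_{t_0}^t\cD\,d\tau.$$
The last term is finite, and it is absorbed by the left-hand side if $C\delta\leq c/2$. This proves \eqref{eq:lyap}, hence \eqref{eq:apriori}.

If we take $t_0=0$ and the supremum over $t$ in \eqref{eq:block} before summing, we obtain $\sum_qw_q\sup_{[0,T]}\|\ddq Z\|<\infty$. Each $\ddq Z$ is continuous with values in $L^2$, so $Z$ is continuous with values in $X$.
\end{proof}

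The value of $\delta$ is fixed from now on.

\subsubsection{The remaining two bounds}

The following estimate is not needed to construct the solution.

\begin{Prop}\label{p:W}
We have $\|W\|_{L^1(0,T;\B{\frac d2-1})}+\|Z_2\|_{L^2(0,T;\B{\frac d2-1})}\lesssim\|Z(0)\|_X$.
\end{Prop}

\begin{proof}
Let $Y\triangleq\LL Z_2+(\cA Z)_2$, which is the linear part of $\LL W$. By \eqref{eq:ZF}, $\pa_tZ_2=F_2-Y$. Therefore
$$\pa_tY+\LL Y=\LL F_2+(\cA\,\pa_tZ)_2.$$
By \eqref{eq:NL1}, the norm of the right-hand side in $\B{\frac d2-1}$ is at most $C\cD$. Moreover, $\|Y(0)\|_{\frac d2-1}\lesssim\|Z(0)\|_X$ and $|e^{-t\LL}|\leq e^{-\kappa t}$. Duhamel's formula gives
$$\|Y(t)\|_{\frac d2-1}\lesssim e^{-\kappa t}\|Z(0)\|_X+\int_0^te^{-\kappa(t-\tau)}\cD(\tau)\,d\tau.$$
By \eqref{eq:apriori}, the right-hand side is bounded by $C\|Z(0)\|_X$ both in $L^1(0,T)$ and in $L^2(0,T)$.

Now $W=\LL^{-1}A^0_{2,2}(Z)(Y-F_2)$ and $Z_2=\LL^{-1}(Y-(\cA Z)_2)$. Using \eqref{eq:mult} and \eqref{eq:NL1} for the first identity, and \eqref{eq:interp} for the second, we get
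$$\|W\|_{\frac d2-1}\lesssim\|Y\|_{\frac d2-1}+\cD\andf\|Z_2\|_{\frac d2-1}^2\lesssim\|Y\|_{\frac d2-1}^2+\|Z\|_X\,\cD.$$
It remains to integrate in time and to use \eqref{eq:apriori} once more.
\end{proof}

\subsection{Existence and uniqueness}

Let $\alpha\triangleq\delta/8$ and $\|Z_0\|_X\leq\alpha$.

\subsubsection*{First step. Smooth data}

The functions $Z_0^k\triangleq\sum_{|q|\leq k}\ddq Z_0$ belong to every Sobolev space, satisfy $\|Z_0^k\|_X\leq\alpha$ and converge uniformly to $Z_0$. Fix an integer $m>\frac d2+1$, and let $Z^k\in\cC([0,T_k);H^m)$ be the solution with data $Z^k_0$ given by Proposition \ref{p:local}.

We claim that $Z^k\in\cC([0,T_k);X)$. If $d\geq3$, this follows from $H^m\hookrightarrow X$. If $d=2$, only the blocks with $q\leq0$ require an argument. On $[0,T]$ with $T<T_k$, the function $Z^k$ is bounded in $L^2$, and the corresponding term $F$ is bounded in $L^1$ because $|F|\lesssim|Z^k|^2+|Z^k||\nabla Z^k|$. By Bernstein's inequalities, $\|\ddq(F-\cA Z^k)\|\lesssim2^q$. Since $|e^{-tL}|\leq1$, we deduce from \eqref{eq:ZF} that
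$$\sup_{t\in[0,T]}\|\ddq Z^k(t)\|\leq\|\ddq Z_0^k\|+C_{k,T}\,2^q.$$
The right-hand side is summable over $q\leq0$, which proves the claim.

As long as $\|Z^k\|_X\leq\delta$, Inequality \eqref{eq:apriori} gives $\|Z^k\|_X\leq4\alpha=\delta/2$. By continuity, the latter bound holds on all of $[0,T_k)$. Hence $Z^k$ stays in a fixed compact subset of $\cO$ and, by \eqref{eq:NL1}, $(\pa_tZ^k,\nabla Z^k)$ is bounded independently of $k$. Proposition \ref{p:local} then shows that $T_k=\infty$.

\subsubsection*{Second step. Passing to the limit}

By Ascoli's theorem, a subsequence of $(Z^k)$ converges locally uniformly on $\R_+\times\R^d$ to a bounded Lipschitz function $Z$ with $Z(0)=Z_0$. The first derivatives converge weakly-$*$ in $L^\infty$, so $Z$ satisfies \eqref{eq:Z} almost everywhere.

For each $t$ and $q$, dominated convergence shows that $\ddq Z^k(t)\to\ddq Z(t)$ and $\dot S_qZ^k(t)\to\dot S_qZ(t)$ pointwise. The bound $\|\dot S_qZ^k(t)\|_{L^\infty}\lesssim2^q\|Z^k(t)\|_{\frac d2-1}\lesssim2^q$ is thus inherited by $Z(t)$. Together with Fatou's lemma, this gives $Z(t)\in X$ and $\|Z(t)\|_X\leq\delta/2$.

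Consequently, Subsection \ref{ss:apriori} applies to $Z$ itself on every interval $[0,T]$. Propositions \ref{p:lyap} and \ref{p:W} show that $Z\in\cC_b(\R_+;X)$ and that \eqref{eq:main} and \eqref{eq:lyap} hold.

\subsubsection*{Third step. Uniqueness}

Let $Z$ and $Z'$ be two solutions in $\cC([0,T];X)$ with the same data. No smallness is assumed. Both take their values in a compact subset of $\cO$ and, by the equation, both are Lipschitz on $[0,T]\times\R^d$. Their difference $v$ is bounded and satisfies
$$\Bigl|A^0(Z)\pa_tv+\sum_{j=1}^dA^j(Z)\pa_jv\Bigr|\leq M|v|$$
for some constant $M$. We take the scalar product of the expression on the left with $e^{-|x|}v$ and integrate by parts. As $|\nabla e^{-|x|}|\leq e^{-|x|}$, we obtain, for another constant $M'$,
$$\frac d{dt}\int_{\R^d}e^{-|x|}A^0(Z)v\cdot v\,dx\leq M'\int_{\R^d}e^{-|x|}A^0(Z)v\cdot v\,dx.$$
Gronwall's lemma gives $v=0$. Theorem \ref{t:main} is proved. \qed

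\section{Appendix}

We recall the classical results used above. By Bernstein's inequalities, $\|\nabla z\|_s\simeq\|z\|_{s+1}$, the space $\B{\frac d2}$ embeds in the continuous functions that vanish at infinity, and $H^m\hookrightarrow\B s$ for $0<s<m$. The next estimates can be found in \cite[Chapter 2]{BCD}: see Theorems 2.47 and 2.52 for products, Theorem 2.61 for composition, and Lemma 2.100 with the remarks that follow it for commutators.

\begin{Prop}
If $-\frac d2<s\leq\frac d2$, then
\begin{equation}\label{eq:prod}
\|fh\|_s\lesssim\|f\|_{\frac d2}\|h\|_s.
\end{equation}
If $\phi$ is smooth near $0\in\R^n$ and $\|z\|_{\frac d2}$ is small enough, then
\begin{equation}\label{eq:compo}
\|\phi(z)-\phi(0)\|_{\frac d2}\lesssim\|z\|_{\frac d2}.
\end{equation}
If $-\frac d2<s\leq\frac d2+1$, $f\in\B{\frac d2}\cap\B{\frac d2+1}$ and $h\in\B{\frac d2}\cap\B s$, then
\begin{equation}\label{eq:com}
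\sum_{q\in\Z}2^{qs}\bigl\|[f,\ddq]\pa_jh\bigr\|\lesssim\|\nabla f\|_{\frac d2}\|h\|_s.
\end{equation}
\end{Prop}

Since $d\geq2$, both $s=\frac d2-1$ and $s=\frac d2$ are allowed in \eqref{eq:prod}. For these two values of $s$, and for $\phi$ and $z$ as in \eqref{eq:compo}, we have
\begin{align}
\|\phi(z)h\|_s&\lesssim\|h\|_s,\label{eq:mult}\\
\|\phi(z)h\|_s&\lesssim\|z\|_s\|h\|_{\frac d2}\quad\hbox{if }\phi(0)=0.\label{eq:quad}
\end{align}
The first inequality follows from \eqref{eq:prod} and \eqref{eq:compo}. For the second, write $\phi(z)=\sum_{i=1}^nz^i\phi_i(z)$, where the $z^i$ are the coordinates of $z$ and the $\phi_i$ are smooth. Then $\|z^i\phi_i(z)h\|_s\lesssim\|z\|_s\|\phi_i(z)h\|_{\frac d2}$ by \eqref{eq:prod}, and \eqref{eq:mult} applies.

\medbreak
Finally, here is the local existence theorem for symmetric hyperbolic systems, see \cite{Kato}, \cite[Theorems 2.1 and 2.2]{Majda} or \cite[Chapter 10]{BS}.

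\begin{Prop}\label{p:local}
Assume {\rm(H1)}, and let $r$ be smooth with $r(0)=0$. Let $m>\frac d2+1$ be an integer, and let $Z_0\in H^m$ take its values in a compact subset of $\cO$. Then there exist $T^*\in(0,\infty]$ and a solution
$$Z\in\cC([0,T^*);H^m)\cap\cC^1([0,T^*);H^{m-1})$$
of \eqref{eq:Z} with data $Z_0$, with the following property. If $T^*<\infty$, then either the values of $Z$ do not remain in a compact subset of $\cO$, or $(\pa_tZ,\nabla Z)$ is unbounded on $[0,T^*)\times\R^d$.
\end{Prop}

\end{document}
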